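\documentclass{amsart}
\usepackage{amssymb}

\title[Cross singularities]{A Short Proof of Uniform Regularity at Cross
Singularities of the Unstable Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{$2020$ {\it Mathematics Subject Classification.\/} Primary 35R35,
Secondary 35B40, 35J61.}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\dl{\,d{\mathcal L}^2(\zeta)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Andersson, Shahgholian and Weiss proved that the zero set of a planar solution of
$$\Delta u=-\chi_{\{u>0\}}$$
is a right-angled $C^1$-cross near every critical zero of superquadratic growth,
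with estimates that are uniform in the solution. We give a short and elementary
proof. On each circle around such a point, $u$ is described by one complex
number, which is read off from the Newtonian potential. The modulus and the
argument of this number satisfy a first-order differential inequality, and the
theorem follows by integrating it. The same argument raises the exponent in the
logarithmic rate of convergence from $\alpha<1/2$ to the optimal value $\alpha=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The regularity theory of the obstacle problem relies on the fact that solutions
grow quadratically away from the free boundary, in agreement with the scaling of
the equation (see \cite{caff}). This fails when the sign of the right-hand side
is reversed. Solutions of the unstable obstacle problem
\begin{equation}\label{eq}
\Delta u=-\chi_{\{u>0\}}\quad\text{in }\Omega\subset\R^2,
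\end{equation}
a model from solid combustion that is also related to composite membranes (see
\cite{mw}, \cite{asw}), can grow like $r^2|\log r|$. At such a point the
quadratic rescalings of $u$ are unbounded.

R. Monneau and G.S. Weiss \cite{mw} showed that near a point of this kind the
free boundary of the minimal solution is made up of four Lipschitz graphs that
form right angles. A solution with a cross-shaped singularity was constructed by
J. Andersson and G.S. Weiss \cite{aw}. J. Andersson, H. Shahgholian and G.S.
Weiss \cite{asw} then obtained a quantitative description, valid for all
solutions. Their method was carried to higher dimensions in \cite{asw2},
\cite{asw3}, and to more general right-hand sides in \cite{minne}. Y. Wang,
G. Zhang and M. Zhou \cite{wzz} proved a related right-angle theorem for
rotating vortex patches.

The purpose of this paper is to give a simpler proof of the main theorem of
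\cite{asw}. We keep the guiding idea of that paper: one follows the quadratic
harmonic part of $u$ through the scales, and compares $\{u>0\}$ with the
positivity set of that part. In \cite{asw} the quadratic part is defined by
projecting the Hessian, and it is controlled by means of a BMO estimate, the
explicit potential of a cross together with a Liouville theorem, two compactness
arguments, an auxiliary Dirichlet problem and two dyadic iterations.

None of these is needed here. We define the quadratic part $\re(a(s)z^2)$ at
radius $s$ by a truncated integral of the right-hand side. Then $-sa'(s)$ is
\emph{exactly} a multiple of the second Fourier coefficient of $\chi_{\{u>0\}}$
on the circle of radius $s$. On this circle $u$ and its quadratic part have the
same sign outside a set of angles of measure $O(1/|a|)$. If we write
$a=\tau e^{i\varphi}$ and differentiate with respect to $-\log s$, this gives
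\begin{equation}\label{intro-ode}
\Big|\tau'-\frac1{2\pi}\Big|+|\varphi'|\le\frac{C}{\tau^2}.
\end{equation}
Once $\tau$ is large it therefore grows linearly, and the angle $\varphi$
converges.

The linear estimate behind this choice of $a$, Lemma \ref{potential}, is known in
substance, and we include its short proof. It is a local version of expansions
used for the Euler equation by A. Kiselev and V. \v{S}ver\'ak \cite{ks}, T.M.
Elgindi \cite{elg}, and T.M. Elgindi and I.-J. Jeong \cite[Section 5]{ej}.
Subtracting a Taylor polynomial from the kernel is a classical device (see for
example \cite{km}). Differentiating a quadratic coefficient in the radius also
has precedents. E. Indrei, A. Minne and L. Nurbekyan \cite{imn} do so for the
projection on spheres in order to prove $C^{1,1}$-estimates. Closest in method is
the recent work of L. Du, X. Tang and C. Wang \cite{dtw}. They combine a similar
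splitting of the potential with a second-order equation in $-\log s$ to bound the
Hessian for a system in which a large coefficient is forced to decrease. Our
contribution is the observation that, for \eqref{eq}, the truncated integral
obeys \eqref{intro-ode}, and that this inequality yields the whole of the
following theorem.

\begin{theorema}
There are absolute constants $\delta_0\in(0,1)$ and $C$, and constants $C_\beta$
depending only on $\beta\in(0,1)$, with the following property. Let $u$ solve
\eqref{eq} with $\sup_\Omega|u|\le M$, let $d>0$, and put
$$r_0:=\frac{d^3}{4(M+d^2)}.$$
Suppose that $x^0\in\Omega$, $\dist(x^0,\partial\Omega)>d$,
$u(x^0)=|\nabla u(x^0)|=0$, and that
\begin{equation}\label{hyp}
S^u(x^0,r):=\Big(\frac1r\int_{\partial B_r(x^0)}u^2\,d{\mathcal H}^1\Big)^{1/2}
\ge\frac{r^2}{\delta}
\end{equation}
for some $r\in(0,r_0]$ and $\delta\in(0,\delta_0]$. Then:

(i) For all $s\in(0,r]$,
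$$S^u(x^0,s)\ge\Big(\frac1\delta-C\Big)s^2+\frac1{2\sqrt\pi}\,s^2\log(r/s).$$

(ii) There is a homogeneous harmonic polynomial $p$ of degree $2$ such that, for
all $s\in(0,r]$ and $\beta\in(0,1)$,
$$\Big\|\frac{u(x^0+s\,\cdot)}{\sup_{B_s(x^0)}|u|}-p\Big\|_{C^{1,\beta}(\bar B_1)}
\le C_\beta\,\frac{\delta}{1+\delta\log(r/s)}.$$

(iii) The set $\{u=0\}\cap B_r(x^0)$ is the union of two $C^1$-curves. They meet
only at $x^0$, where they are orthogonal.
\end{theorema}

\begin{remark}
1) This contains \cite[Theorem A]{asw}. There the constants may depend on $M$ and
$d$, and the fraction on the right-hand side of (ii), which is less than $1$, is
raised to a power $\alpha\in(0,1/2)$.

2) The rate in (ii) is optimal (Remark \ref{sharp}). A bound of the same order
$1/|\log s|$ was obtained in \cite[Theorem 1.1]{htz} at the corners of the
symmetric vortex patches constructed there.
\end{remark}

The coefficient $a$ is introduced in Section \ref{sec-pot}. In Section
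\ref{sec-ode} we prove \eqref{intro-ode} and integrate it to an expansion of $u$
(Theorem \ref{expansion}). Statements (i), (ii) and (iii) are read off from this
expansion in Section \ref{sec-end}.

\section{Notation}

We identify $\R^2$ with $\C$. The open disc of center $x^0$ and radius $s$ is
$B_s(x^0)$, and $B_s:=B_s(0)$. Area and length are denoted by ${\mathcal L}^2$
and ${\mathcal H}^1$. The homogeneous harmonic polynomials of degree $2$ are the
functions $\re(az^2)$ with $a\in\C$, and
\begin{equation}\label{norms}
\sup_{B_1}|\re(az^2)|=|a|,\qquad
\|\re(az^2)\|_{L^2(\partial B_1)}=\sqrt\pi\,|a|.
\end{equation}
After a translation we assume from now on that $x^0=0$, and we abbreviate
$$S(s):=S^u(0,s)=\|u(s\,\cdot)\|_{L^2(\partial B_1)}.$$
The letter $C$ denotes absolute constants and $C_\beta$ constants that depend
only on $\beta$. Both may change from line to line.

\section{Preliminaries}

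Equations are understood in the sense of distributions. We use three textbook
facts about the Laplacian, and no result on free boundaries. For (i) below see
\cite[Lemma 4.1 and Theorem 9.9]{gt}, for (ii) see \cite[Theorem 2.10]{gt}, and
for (iii) combine \cite[Theorems 9.9 and 9.11]{gt} with the Sobolev embedding.

\begin{proposition}\label{standard}
(i) If $f\in L^\infty(B_d)$, then
$$V(z):=-\frac1{2\pi}\int_{B_d}\log|z-\zeta|\,f(\zeta)\dl$$
is of class $C^1$, its gradient is obtained by differentiating under the
integral sign, and $\Delta V=-f$ in $B_d$.

(ii) If $h$ is harmonic in $B_d$, then $|D^3h|\le Cd^{-3}\sup_{B_d}|h|$ in
$\bar B_{d/2}$.

(iii) If $v$ and $\Delta v$ belong to $L^\infty(B_2)$, then for every
$\beta\in(0,1)$
$$\|v\|_{C^{1,\beta}(\bar B_1)}\le
C_\beta\big(\|v\|_{L^\infty(B_2)}+\|\Delta v\|_{L^\infty(B_2)}\big).$$
\end{proposition}

In particular, bounded solutions of \eqref{eq} are of class $C^1$.

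\section{The quadratic part of the Newtonian potential}\label{sec-pot}

The first lemma is linear and holds for every bounded right-hand side. The radius
$r_0$ is that of Theorem A; note that $2r_0\le d/2$.

\begin{lemma}\label{potential}
Suppose that $\Delta u=-f$, $|f|\le1$ and $|u|\le M$ in $B_d$, and that
$u(0)=|\nabla u(0)|=0$. Then there is $b\in\C$ such that the function
\begin{equation}\label{defa}
a(s):=b+\frac1{4\pi}\int_{B_d\setminus B_s}\frac{f(\zeta)}{\zeta^2}\dl
\end{equation}
satisfies, with an absolute constant $K\ge1$,
\begin{equation}\label{approx}
\big|u(z)-\re\big(a(|z|)z^2\big)\big|\le K|z|^2\qquad\text{for }0<|z|\le2r_0.
\end{equation}
\end{lemma}

\begin{proof}
With $V$ as in Proposition \ref{standard} (i), let
$$N(z):=V(z)-V(0)-\nabla V(0)\cdot z
=-\frac1{2\pi}\int_{B_d}\Big(\log\Big|1-\frac z\zeta\Big|+\re\frac z\zeta\Big)
f(\zeta)\dl.$$
Put
$$k(w):=\log|1-w|+\re w+\tfrac12\chi_{\{|w|<1\}}\re(w^2).$$
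The function $\zeta\mapsto k(1/\zeta)$ is integrable over $\C$. Indeed, it is
$O(1/|\zeta|)$ near $0$, it has a logarithmic singularity at $1$, and it is
$O(|\zeta|^{-3})$ at infinity because $\log(1-w)=-w-w^2/2+O(|w|^3)$. The
substitution $\zeta\mapsto z\zeta$ therefore shows that, for $0<|z|<d$,
\begin{equation}\label{estN}
\Big|N(z)-\re\Big(\frac{z^2}{4\pi}\int_{B_d\setminus B_{|z|}}
\frac{f(\zeta)}{\zeta^2}\dl\Big)\Big|
\le\frac1{2\pi}\int_{\C}|k(z/\zeta)|\dl=C|z|^2.
\end{equation}
In particular $|N(z)|\le C|z|^2+\frac12|z|^2\log(d/|z|)\le Cd^2$.

The function $h:=u-N$ is thus harmonic in $B_d$ and bounded by $M+Cd^2$, and
$h(0)=|\nabla h(0)|=0$. Its second-order Taylor polynomial at $0$ is $\re(bz^2)$
for some $b\in\C$. By Proposition \ref{standard} (ii) and the definition of
$r_0$,
$$|h(z)-\re(bz^2)|\le C\,\frac{M+d^2}{d^3}\,|z|^3\le C|z|^2
\qquad\text{for }|z|\le2r_0.$$
Adding this to \eqref{estN} gives \eqref{approx}.
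\end{proof}

Writing \eqref{defa} in polar coordinates, we see that $a$ is locally Lipschitz
in $(0,d)$ and that
\begin{equation}\label{deriv}
-s\,a'(s)=\frac1{4\pi}\int_0^{2\pi}f(se^{i\theta})\,e^{-2i\theta}\,d\theta
\qquad\text{for a.e. }s.
\end{equation}

\section{Growth and rotation of the quadratic part}\label{sec-ode}

From now on $u$, $r$ and $\delta$ satisfy the assumptions of Theorem A, and $a$
is given by Lemma \ref{potential} with $f=\chi_{\{u>0\}}$. We use the variable
$t=\log(r/s)\ge0$ and put $\tau(t):=|a(re^{-t})|$. On any interval where
$\tau>0$ we may write
$$a(re^{-t})=\tau(t)e^{i\varphi(t)},$$
where $\tau$ and $\varphi$ are real-valued and locally Lipschitz. The next lemma
is the only step of the proof that uses more about the equation than
$|\Delta u|\le1$.

\begin{lemma}\label{ode}
Almost everywhere on an interval where $\tau>0$,
\begin{equation}\label{key}
\Big|\tau'-\frac1{2\pi}\Big|+|\varphi'|\le\frac{K^2}{\tau^2}.
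\end{equation}
\end{lemma}

\begin{proof}
Let $s=re^{-t}$ and $\psi=\psi(\theta):=2\theta+\varphi(t)$. Multiplying
\eqref{deriv} by $e^{-i\varphi}$ gives
\begin{equation}\label{true}
\tau'+i\tau\varphi'=\frac1{4\pi}\int_0^{2\pi}
\chi_{\{u(se^{i\theta})>0\}}\,e^{-i\psi}\,d\theta.
\end{equation}
The corresponding integral for an exact cross is
\begin{equation}\label{model}
\frac1{4\pi}\int_0^{2\pi}\chi_{\{\cos\psi>0\}}\,e^{-i\psi}\,d\theta
=\frac1{4\pi}\int_{-\pi/2}^{\pi/2}e^{-i\psi}\,d\psi=\frac1{2\pi}.
\end{equation}
By \eqref{approx} we have $|s^{-2}u(se^{i\theta})-\tau\cos\psi|\le K$. Hence the
two characteristic functions agree outside
$$E:=\{\theta\in[0,2\pi):\ |\cos\psi|\le K/\tau\},$$
a set of measure $|E|=4\arcsin\big(\min(1,K/\tau)\big)\le2\pi K/\tau$. We
subtract \eqref{model} from \eqref{true} and take real and imaginary parts:
$$\Big|\tau'-\frac1{2\pi}\Big|\le\frac1{4\pi}\int_E|\cos\psi|\,d\theta
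\le\frac{K^2}{2\tau^2},\qquad
\tau|\varphi'|\le\frac{|E|}{4\pi}\le\frac K{2\tau}.$$
Since $K\ge1$, this proves \eqref{key}.
\end{proof}

Integrating \eqref{key} determines $u$ up to an error of quadratic size. Define
\begin{equation}\label{deflambda}
\lambda(s):=\frac{S(r)}{\sqrt\pi\,r^2}+\frac1{2\pi}\log\frac rs .
\end{equation}

\begin{theorem}\label{expansion}
If $\delta\le1/(10K)$, then there is $\varphi_\infty\in\R$ such that
$p(z):=\re(e^{i\varphi_\infty}z^2)$ satisfies
\begin{equation}\label{exp}
|u(z)-\lambda(|z|)\,p(z)|\le C|z|^2\qquad\text{for }0<|z|\le2r.
\end{equation}
\end{theorem}

\begin{proof}
Taking $L^2$-norms on $\partial B_r$ in \eqref{approx} and using \eqref{norms},
we find
\begin{equation}\label{start}
|\tau(0)-\lambda(r)|\le\sqrt2\,K.
\end{equation}
By \eqref{hyp}, therefore, $\tau(0)\ge(10/\sqrt\pi-\sqrt2)K>4K$. As long as
$\tau>4K$, Lemma \ref{ode} gives
$$\tau'\ge\frac1{2\pi}-\frac1{16}\ge\frac1{4\pi}\quad\text{a.e.}$$
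Thus $\tau$ can never come down to $4K$, and $\tau'\ge1/(4\pi)$ a.e.\ in
$(0,\infty)$. Using Lemma \ref{ode} once more, we obtain for every $t\ge0$
$$\int_t^\infty\Big(\Big|\tau'-\frac1{2\pi}\Big|+|\varphi'|\Big)
\le4\pi K^2\int_t^\infty\frac{\tau'}{\tau^2}\le\frac{4\pi K^2}{\tau(t)}.$$
It follows that $\varphi(t)$ has a limit $\varphi_\infty$ as $t\to\infty$, and
that
$$\tau(t)\,|\varphi(t)-\varphi_\infty|\le4\pi K^2,\qquad
\Big|\tau(t)-\tau(0)-\frac t{2\pi}\Big|\le\frac{4\pi K^2}{\tau(0)}\le\pi K.$$
Together with \eqref{start}, these two bounds show that
$$|a(s)-\lambda(s)e^{i\varphi_\infty}|\le C\qquad\text{for }0<s\le r.$$
The same holds for $r\le s\le2r$, since $|sa'(s)|\le1/2$ by \eqref{deriv} and
$|s\lambda'(s)|=1/(2\pi)$. Inserting this in \eqref{approx} gives \eqref{exp}.
\end{proof}

\section{Conclusion}\label{sec-end}

\begin{proof}[Proof of Theorem A]
Let $\delta_0\le1/(10K)$, let $p$ be the polynomial of Theorem \ref{expansion},
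and let $0<s\le r$. By \eqref{hyp} and \eqref{deflambda},
\begin{equation}\label{lower}
\lambda(s)\ge\frac1{2\pi}\Big(\frac1\delta+\log\frac rs\Big)
\ge\frac1{2\pi\delta_0}.
\end{equation}
Consider
$$v_s(x):=\frac{u(sx)}{s^2}-\lambda(s)p(x),\qquad x\in B_2.$$
Since $\lambda(s|x|)-\lambda(s)=-\frac1{2\pi}\log|x|$, estimate \eqref{exp} gives
$|v_s(x)|\le C|x|^2\big(1+\big|\log|x|\big|\big)$. Moreover $|\Delta v_s|\le1$.
Hence, by Proposition \ref{standard} (iii),
\begin{equation}\label{vs}
\sup_{B_2}|v_s|\le C,\qquad \|v_s\|_{C^{1,\beta}(\bar B_1)}\le C_\beta.
\end{equation}

\smallskip
(i) By \eqref{norms} and the first bound in \eqref{vs},
$$\frac{S(s)}{s^2}=\|\lambda(s)p+v_s\|_{L^2(\partial B_1)}
\ge\sqrt\pi\,\lambda(s)-C\ge\frac1\delta+\frac1{2\sqrt\pi}\log\frac rs-C.$$

\smallskip
(ii) For the same reason, $m:=s^{-2}\sup_{B_s}|u|$ satisfies
$|m-\lambda(s)|\le C$. By \eqref{lower} we have $m\ge\lambda(s)/2$ if the
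absolute constant $\delta_0$ is small enough. Therefore
$$\Big\|\frac{u(s\,\cdot)}{\sup_{B_s}|u|}-p\Big\|_{C^{1,\beta}(\bar B_1)}
=\frac{\|v_s+(\lambda(s)-m)p\|_{C^{1,\beta}(\bar B_1)}}{m}
\le\frac{C_\beta}{\lambda(s)},$$
and (ii) follows from \eqref{lower}.

\smallskip
(iii) After a rotation, $p(e^{i\theta})=\sin2\theta$. Let
$U(s,\theta):=u(se^{i\theta})$. We apply \eqref{vs} with $\beta=1/2$ to $v_s$ and
to its tangential and radial derivatives on $\partial B_1$. This gives
\begin{equation}\label{polar}
\Big|\frac{U}{s^2\lambda(s)}-\sin2\theta\Big|
+\Big|\frac{\partial_\theta U}{s^2\lambda(s)}-2\cos2\theta\Big|
+\Big|\frac{s\,\partial_sU}{s^2\lambda(s)}-2\sin2\theta\Big|\le\varepsilon(s),
\end{equation}
where $\varepsilon(s):=C/\lambda(s)$. By \eqref{lower}, $\varepsilon(s)\to0$ as
$s\to0$, and after a last reduction of $\delta_0$ we have $\varepsilon(s)\le1/2$
for all $s\in(0,r]$.

At a zero of $U(s,\cdot)$ we have $|\sin2\theta|\le\varepsilon(s)\le1/2$. Modulo
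$2\pi$, all zeros thus lie in the intervals
$$I_j:=\{\theta:\ |\theta-j\pi/2|<\pi/8\},\qquad j=0,1,2,3.$$
By \eqref{polar}, $U(s,\cdot)$ has opposite signs at the two endpoints of $I_j$,
and
$$|\partial_\theta U|\ge\big(\sqrt2-\tfrac12\big)s^2\lambda(s)
\ge\tfrac12s^2\lambda(s)\qquad\text{in }I_j.$$
So $I_j$ contains exactly one zero $\theta_j(s)$. By the implicit function
theorem $\theta_j\in C^1((0,r))$, and \eqref{polar} gives
$$|\theta_j(s)-j\pi/2|\le\varepsilon(s),\qquad
|s\,\theta_j'(s)|=\Big|\frac{s\,\partial_sU}{\partial_\theta U}\Big|
\le6\varepsilon(s).$$
Consequently $\{u=0\}\cap B_r$ consists of the origin and the four disjoint arcs
$\gamma_j(s):=se^{i\theta_j(s)}$, $0<s<r$. Their derivatives do not vanish, and
$$\gamma_j'(s)=\big(1+is\,\theta_j'(s)\big)e^{i\theta_j(s)}\to i^{\,j}
\qquad\text{as }s\to0.$$
For $j=0,1$ define $\Gamma_j:(-r,r)\to\C$ by $\Gamma_j(0):=0$ and
$$\Gamma_j(s):=\gamma_j(s),\qquad\Gamma_j(-s):=\gamma_{j+2}(s)
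\qquad\text{for }0<s<r.$$
Both one-sided limits of $\Gamma_j'$ at $0$ equal $i^{\,j}$. Hence $\Gamma_0$ and
$\Gamma_1$ are regular embedded $C^1$-curves whose union is $\{u=0\}\cap B_r$.
They meet only at the origin, where their tangent vectors are $1$ and $i$.
\end{proof}

\begin{remark}\label{sharp}
The rate in (ii) cannot be improved at any point to which Theorem A applies. Let
$w_s:=u(s\,\cdot)/\sup_{B_s}|u|-p$, and fix a test function $\eta$ with integral
$1$ and compact support in $B_1\cap\{p>1/2\}$. For small $s$, estimate \eqref{vs}
shows that $u(s\,\cdot)>0$ on the support of $\eta$, so that $\Delta w_s=-1/m$
there. Thus
$$\frac1{\lambda(s)+C}\le\frac1m=-\int_{B_1}w_s\,\Delta\eta
\le\|\Delta\eta\|_{L^1}\sup_{B_1}|w_s|,$$
and therefore $\liminf_{s\to0}|\log s|\,\sup_{B_1}|w_s|>0$.
\end{remark}

\end{document}
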